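\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\cp}{C_{\mathsf P}}
\newcommand{\cls}{C_{\mathsf{LS}}}
\newcommand{\cpl}{C_{\mathsf{PL}}}
\newcommand{\sC}{\mathsf C}
\newcommand{\sM}{\mathsf M}
\newcommand{\sR}{\mathsf R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Every real-analytic potential has an Eyring--Kramers exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
As $t\to0^+$, the Poincar\'e and log-Sobolev constants of $\mu_t\propto\exp(-f/t)$ equal $e^{H/t}$ times a polynomially bounded factor, where $H\ge 0$ is the critical depth of $f$. The order of this factor is known for Polyak--\L{}ojasiewicz functions, for Morse functions, and for particular types of degeneracy. We determine it up to a power of $\log(1/t)$ for every real-analytic $f$ satisfying a growth condition at infinity, in any dimension and with no assumption on the critical points. The answer is the value of a bottleneck path problem, and it implies that each constant is of the form $t^{a+o(1)}e^{H/t}$. Unlike the exponents of Laplace integrals, $a$ need not be rational: it varies continuously along a family of polynomials in two variables.
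\end{abstract}

\section{Introduction}

Fix a potential $f\colon\R^d\to\R$ with $\min f=0$, and let $\mu_t:=Z_t^{-1}e^{-f/t}$ be its Gibbs measure at temperature $t>0$. We ask how the Poincar\'e and log-Sobolev constants of $\mu_t$ behave as $t\to0^+$ when nothing is assumed about the critical points of $f$. These are the least constants such that, for all test functions $g$,
\[
\Var_{\mu_t}(g)\le\cp(\mu_t)\int\|\nabla g\|^2\ud\mu_t\,,\qquad
\Ent_{\mu_t}(g^2)\le2\cls(\mu_t)\int\|\nabla g\|^2\ud\mu_t\,.
\]
They give the relaxation times of the Langevin diffusion in variance and in entropy~\cite{BGL14}.

Their exponential order is classical. Let $\Phi(x,x')$ be the infimum, over paths from $x$ to $x'$, of the maximum of $f$ along the path, and define the \emph{critical depth}
\[
H:=\sup_{x,x'}\bigl\{\Phi(x,x')-\max(f(x),f(x'))\bigr\}\,.
\]
Then both constants are $t^{O(1)}e^{H/t}$~\cite{HKS89}. Much less is known about the factor in front, even though it is the entire answer when $H=0$. For a Morse function with several wells, it is given by the Eyring--Kramers formula~\cite{BGK05,HKN04,MS14}. At the other extreme, suppose that $f$ has a unique minimizer and satisfies the Polyak--\L{}ojasiewicz (PL) inequality $f\le\frac12\cpl(f)\|\nabla f\|^2$. Chewi and Stromme~\cite{CS24} proved that $\cls(\mu_t)/t\to\cpl(f)$, and asked what happens beyond this case.

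Both results rest on non-degenerate Hessians, which are not available at bifurcations or in overparametrized models. For the \emph{static} problem this difficulty was overcome long ago: if $f$ is real analytic, resolution of singularities gives $Z_t\sim ct^\lambda\log^m(1/t)$ with $\lambda$ rational~\cite{AGV88}, and this is the basis of singular learning theory~\cite{Wat09}. We develop the counterpart for the dynamics.

\paragraph*{Main result.}
Our standing assumption imposes the hypotheses of~\cite{CS24} only near infinity.
\begin{equation}\label{eq:A}\tag{A}
\begin{gathered}
\text{$f$ is real analytic, $\min f=0$, $f(x)\to\infty$ as $\|x\|\to\infty$, and}\\
\text{for some $L>0$, $\max(f,\Delta f)\le L\,\|\nabla f\|^2$ outside a compact set.}
\end{gathered}
\end{equation}

\begin{theorem}[Main result: the Eyring--Kramers exponents]\label{thm:main}
Under~\eqref{eq:A}, there are real numbers $a$ and $b$, with $a-1\le b\le a$, such that
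\[
\cp(\mu_t)=t^{a+o(1)}\,e^{H/t}\,,\qquad\cls(\mu_t)=t^{b+o(1)}\,e^{H/t}\qquad\text{as }t\to0^+\,.
\]
\end{theorem}

The minima and saddles may be non-isolated and arbitrarily singular, and the case $H=0$ is included. We deduce Theorem~\ref{thm:main} from a more precise statement, Theorem~\ref{thm:formula}, which gives a formula for both constants that is accurate up to a power of $\log(1/t)$.

By analogy with $Z_t$, one might expect $a$ and $b$ to be rational numbers which can be read off from a resolution of singularities. This is false, already in the plane.

\begin{theorem}[The exponents vary continuously]\label{thm:example}
For $1<\gamma<2$, let
\[
f(x,y):=x^3-3xy^4+\gamma y^6+x^6+y^{12}+\tfrac14\,.
\]
Then~\eqref{eq:A} holds, $H>0$, and up to powers of $\log(1/t)$, the constants $\cp(\mu_t)$ and $\cls(\mu_t)$ are $t^{1-\gamma/12}e^{H/t}$ and $t^{-\gamma/12}e^{H/t}$ respectively.
\end{theorem}

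The Newton polygon at the saddle and the static exponents of the wells do not depend on $\gamma$. The reason for the phenomenon is that the best route between wells avoids the saddle point. It crosses at a height of order $t\log(1/t)$ above it, where the Boltzmann factor is a power of $t$ and competes with the geometry.

The PL functions of~\cite{CS24} sit at the end of this scale, separated by a power of $t$ from every other analytic potential.

\begin{corollary}[PL functions]\label{cor:PL}
Assume~\eqref{eq:A} and that $f$ has a unique minimizer. Then $\cpl(f)<\infty$ if and only if $H=0$ and $b=1$. If $\cpl(f)=\infty$ and $H=0$, then $b<1$.
\end{corollary}

Section~\ref{sec:prelim} constructs the coordinates on which everything is based, states the formula, and deduces Theorem~\ref{thm:main}. The lower bound in the formula is proved in Section~\ref{sec:lower}, together with Corollary~\ref{cor:PL}, and the upper bound in Section~\ref{sec:upper}. Theorem~\ref{thm:example} is proved in Section~\ref{sec:example}.

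\paragraph*{Interpretation via electrical networks.}
On the line, Poincar\'e and log-Sobolev constants are described by the criteria of Muckenhoupt~\cite{Muc72} and Bobkov--G\"otze~\cite{BG99}, which multiply the mass beyond a point by the resistance between that point and the bulk. Our formula has this shape in every dimension.

We show that for each energy level $h$ there is a Lipschitz parametrization of the landscape by a box, in which the metric is essentially diagonal, and in which its coefficients and $f-h$ vary slowly on a logarithmic scale. The Dirichlet form near level $h$ is then equivalent to a network with only $\log^{O(1)}(1/t)$ nodes. In so small a network, the effective resistance is, up to logarithms, that of the worst edge on the best path. This bottleneck problem turns out to be definable in an o-minimal structure, which forces the exponents to exist.

The network detects entropic barriers that are invisible in the list of critical points. For example, $f(x,z)=(\|z\|^2-x^2)^2+x^6$ on $\R\times\R^n$, $n\ge3$, has a single critical point. However, the marginal density of $x$ is comparable to a multiple of $(|x|+t^{1/4})^{n-2}e^{-x^6/t}$. Testing with $x/t^{1/4}$ truncated to $[-1,1]$ gives $\cp(\mu_t)\ge ct^{(7-n)/12}$, which diverges when $n>7$.

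\paragraph*{Beyond the exponents.}
The potential and the dimension are fixed throughout, and we do not identify logarithmic factors or leading constants. We also do not know whether the factor $t^{o(1)}$ in Theorem~\ref{thm:main} is always bounded by powers of $\log(1/t)$, as it is in Theorem~\ref{thm:example}.

\paragraph*{Related work.}
Sharp prefactors beyond the Morse case are known under structural assumptions. Berglund and Gentz~\cite{BG10} treat non-quadratic saddles through normal forms. Avelin, Julin and Viitasaari~\cite{AJV23} express capacities through geodesics, minimal cuts and an electrical network, under a convex--concave structure at the saddles. Critical manifolds and further classes of degenerate critical points are considered in~\cite{ABM25,Del24}, and Wang and Zhu~\cite{WZ26} recently gave an Eyring--Kramers formula for singular wells. For general subanalytic potentials, Le Peutrec, Nier and Viterbo~\cite{LNV20} determine the exponential order of all the small eigenvalues.

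Without an energy barrier, the results following~\cite{CS24} concern PL-type conditions with a non-trivial set of minimizers~\cite{GHS25} and convex potentials with a degenerate minimizer~\cite{Mon25,BN26}. The work~\cite{BN26} also disproves the first-order expansion conjectured in~\cite{CS24}. Larsson~\cite{Lar26} studies Langevin dynamics along the zero set of an analytic potential. To our knowledge, even the existence of the exponents was not known for general analytic $f$.

Our coordinates are built from the preparation theorem of Parusi\'nski and Lion--Rolin~\cite{Par94,LR97} and from Valette's regular vector theorem~\cite{Val05,Val23}. The induction follows that of Valette's Lipschitz triangulations, with derivative bounds in the spirit of the Yomdin--Gromov lemma~\cite{Gro87}. Lipschitz geometry was used to prove Poincar\'e inequalities on subanalytic domains in~\cite{VV21}. The saddle in Theorem~\ref{thm:example} is the singularity with which Henry and Parusi\'nski~\cite{HP04} showed that bi-Lipschitz equivalence of functions has moduli.

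\paragraph*{Notation.}
Throughout, $t$ is small and $\Lambda:=\log(1/t)$. The constants $c,C>0$ do not depend on $t$, on the test function, or on the level $h$. We write $A\lesssim B$ if $A\le\Lambda^CB$, and $A\approx B$ if $A\lesssim B\lesssim A$. Test functions are bounded and Lipschitz, and
\[
\E(g):=\int\|\nabla g\|^2e^{-f/t}\,.
\]
The average of $g$ over the ball $B(x,t)$ is $\bar g(x)$. For $z\in\R$, we put $\delta(z):=\dist(z,\mathbb Z)$.

\section{Preliminaries and the bottleneck formula}\label{sec:prelim}

\subsection{Background on analytic functions and functional inequalities}

\paragraph*{Background on analytic functions.}
A set or map is called \emph{definable} if it is globally subanalytic. For instance, $\min(f,h)$ is definable for each $h$. We use the basic properties of o-minimal structures~\cite{vdD98}. Definable sets have finitely many connected components, are locally path connected, and have components that vary definably in families. A definable set with empty interior is null and nowhere dense, and a definable map is $C^1$ outside such a set. Adding the exponential function produces a larger o-minimal structure $\R_{\mathrm{an},\exp}$~\cite{vdDM94}, in which every bounded function of $t$ has a limit as $t\to0^+$. We also need two deeper results.

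\begin{theorem}[Preparation~\cite{Par94,LR97}]\label{thm:prep}
Let $F\colon\R^m\times\R\to\R$ be definable. There is a finite partition into definable cells such that, on each cell which is open in the last variable, either $F=0$ or
\begin{equation}\label{eq:prep}
F(x,\sigma)=\alpha_0(x)\,|\sigma-\vartheta(x)|^{q_0}\,U\bigl(\alpha_1(x)|\sigma-\vartheta(x)|^{q_1},\dots,\alpha_r(x)|\sigma-\vartheta(x)|^{q_r}\bigr)\,.
\end{equation}
Here $\vartheta$ and the $\alpha_l$ are definable, $\sigma\ne\vartheta(x)$ on the cell, and $q_l\in\mathbb Q$. The argument of $U$ stays in a compact set, near which $U$ is analytic and positive.
\end{theorem}

In particular, $|\partial_\sigma F|\le C|F|/|\sigma-\vartheta|$ on such a cell.

\begin{theorem}[Regular vectors~\cite{Val05,Val23}]\label{thm:valette}
Let $\Sigma\subset\R^n$ be a definable family of sets with empty interior. There is a definable family of uniformly bi-Lipschitz homeomorphisms $\Theta$ of $\R^n$ such that $\Theta^{-1}(\Sigma)$ is contained in the graphs of finitely many definable families of uniformly Lipschitz functions $\R^{n-1}\to\R$.
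\end{theorem}

A \emph{well} is a connected component of a sublevel set $\{f\le h\}$ on which $f\equiv h$. Each well is a component of the compact definable set $\{\nabla f=0\}$, so there are finitely many. Every component of a sublevel set contains a well, namely a component of the set where $f$ is smallest on it. Choose a point $x_i$ in the $i$-th well, and put $f_i:=f(x_i)$ and $h_{ij}:=\Phi(x_i,x_j)$. If there is one well, then all sublevel sets are connected and $H=0$. Otherwise,
\[
H=\max_{i\ne j}\{h_{ij}-\max(f_i,f_j)\}>0\,.
\]
If $U_i$ is a small neighbourhood of the $i$-th well, then $\int_{U_i}e^{-f/t}\approx t^{\lambda_i}e^{-f_i/t}$ for some $\lambda_i\in\mathbb Q$~\cite{AGV88,Wat09}. We fix $\bar h\ge1$, larger than every $h_{ij}$, such that the inequality in~\eqref{eq:A} holds on $\{f\ge\bar h\}$.

\paragraph*{Background on functional inequalities.}
We treat the two constants together. For $\theta\in\{0,1\}$, let $\ud\pi_\theta:=(1+f/t)^\theta e^{-f/t}\ud x$, and let $\sC_\theta$ be the least constant such that
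\[
\inf_{m\in\R}\int(g-m)^2\ud\pi_\theta\le\sC_\theta\,\E(g)\qquad\text{for all }g\,.
\]
Thus $\sC_0=\cp(\mu_t)$. The following standard facts are proved in Appendix~\ref{app}.

\begin{lemma}[Weighted Poincar\'e inequality]\label{lem:weighted}
Assume~\eqref{eq:A}.
\begin{enumerate}
\item[(a)] $\cls(\mu_t)\approx\sC_1$.
\item[(b)] If $f$ oscillates by $O(t)$ on $B(x,2r)$, then $\sC_\theta\ge c\,(1+f(x)/t)^\theta r^2$. In particular, $\sC_\theta\ge ct^{2-\theta}$.
\item[(c)] $\int_{\{f>\bar h+1\}}g^2\ud\pi_\theta\le Ct^{2-\theta}\bigl(\E(g)+\int_{\{f\le\bar h+1\}}g^2\ud\pi_\theta\bigr)$ for all $g$.
\end{enumerate}
\end{lemma}

Errors will be controlled by a crude polynomial bound, as in~\cite{HKS89}. Put $\kappa:=2d+5$.

\begin{lemma}[Crude estimate]\label{lem:crude}
If $h\le\bar h+2$, the set $A\subset\{f\le h\}$ is connected, and $x\in A$, then $\int_A(g-\bar g(x))^2\le t^{-\kappa}e^{h/t}\,\E(g)$.
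\end{lemma}
\begin{proof}
Take a maximal $t$-separated subset of $A$ containing $x$. It has $O(t^{-d})$ points. The balls of radius $3t$ around them cover $A$, have bounded overlap, and lie in $\{f\le h+Ct\}$. Since $A$ is connected, each centre is joined to $x$ by a chain of distinct centres with steps at most $2t$. The Poincar\'e inequality on each ball and Cauchy--Schwarz along the chains bound the integral by $Ct^{2-2d}\int_{\{f\le h+Ct\}}\|\nabla g\|^2$.
\end{proof}

\subsection{Logarithmic charts}

The next proposition is the geometric core of the paper. Let $Y=\prod_{j=1}^n[0,M_j]$ with $M_j\in\mathbb N$. Call a function $G$ on $Y$ \emph{tame} if
\[
\delta(y_i)\,|\partial_iG|\le C\,|G|\qquad\text{almost everywhere, for all }i\,.
\]

\begin{prop}[Logarithmic charts]\label{prop:chart}
Let $F_1,\dots,F_r\colon\R^n\to\R$ be definable families of functions and let $R>0$. There are a box $Y$, constants $R_j>0$, and definable families of maps $\Theta\colon\R^n\to\R^n$ and $\Xi\colon Y\to\R^n$ with the following properties. The box and all constants are independent of the parameter.
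\begin{enumerate}
\item[(i)] $\Theta$ is a bi-Lipschitz homeomorphism, $\Theta(0)=0$, and $\Theta(\prod_j[-R_j,R_j])\supset B(0,R)$.
\item[(ii)] $\Xi$ is Lipschitz and $\Xi_j$ depends only on $y_1,\dots,y_j$. As a function of $y_j$, it goes from $-R_j$ to $R_j$ and is affine between consecutive integers, with slope $\omega_j(y)\ge0$.
\item[(iii)] $\|\partial_j\Xi\|\le C\omega_j$ almost everywhere.
\item[(iv)] With $\Psi:=\Theta\circ\Xi$, the functions $F_1\circ\Psi,\dots,F_r\circ\Psi$ and $\omega_1,\dots,\omega_n$ are tame.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being empty. We suppress the parameter, which is always included among the variables $x$ of Theorem~\ref{thm:prep}, and write $F$ for any one of the given functions.

\textbf{Step 1: An isotropic gradient bound.}
Apply Theorem~\ref{thm:prep} to each $F$, with each coordinate in turn as the last variable. Let $\Sigma$ be the closure of the union of the following sets: the graphs of the functions $\vartheta$, the cells which are not open in the last variable, and the sets where some $F$ is not $C^1$. Then $\Sigma$ has empty interior. Since $|x_j-\vartheta|\ge\dist(x,\Sigma)$, we get
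\begin{equation}\label{eq:isotropic}
\|\nabla F(x)\|\le C\,|F(x)|/\dist(x,\Sigma)\,,\qquad x\notin\Sigma\,.
\end{equation}
The point of~\eqref{eq:isotropic} is that, unlike~\eqref{eq:prep}, it survives a bi-Lipschitz change of variables.

\textbf{Step 2: The last coordinate.}
Let $\Theta_1$ be given by Theorem~\ref{thm:valette} for $\Sigma$, composed with a translation so that $\Theta_1(0)=0$. Choose $R_n$ with $\Theta_1(B(0,R_n))\supset B(0,R)$. Truncate the Lipschitz functions to $[-R_n,R_n]$, add the two constants $\pm R_n$, and sort them pointwise. We obtain Lipschitz functions $-R_n=\xi_0\le\dots\le\xi_{M_n}=R_n$ such that $\Theta_1^{-1}(\Sigma)$ avoids the open bands between consecutive graphs. For $x'\in\R^{n-1}$ and $0<\sigma<1$, put
\[
w_k:=\xi_{k+1}-\xi_k\,,\qquad G_k(x',\sigma):=F\bigl(\Theta_1(x',\xi_k(x')+\sigma w_k(x'))\bigr)\,.
\]
Because the $\xi_k$ and $\Theta_1^{-1}$ are Lipschitz, the argument of $F$ is at distance at least $c\,w_k(x')\delta(\sigma)$ from $\Sigma$. So~\eqref{eq:isotropic} yields, for every $x'$ and wherever the derivative exists,
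\begin{equation}\label{eq:vertical}
|\partial_\sigma G_k|\le C\,|G_k|/\delta(\sigma)\,.
\end{equation}
(If $w_k(x')=0$, the derivative vanishes.)

\textbf{Step 3: The other coordinates.}
Apply Theorem~\ref{thm:prep} to each $G_k$ in the variable $\sigma$. Then apply the induction hypothesis, with radius $R_n$, to the functions $w_k$ and to all the functions $\alpha_l$, $\vartheta$, $1-\vartheta$ which arise, extended by zero to $\R^{n-1}$. This gives $\Theta'$, $\Xi'$ and $\Psi'=\Theta'\circ\Xi'$. For $y=(y',k+\sigma)$, define
\[
\Xi(y):=\bigl(\Xi'(y'),\,(\xi_k+\sigma w_k)(\Psi'(y'))\bigr)\,,\qquad\Theta(z',z_n):=\Theta_1(\Theta'(z'),z_n)\,.
\]
Properties (i) and (ii) are immediate, and (iii) holds because $\Xi_n$ is a Lipschitz function of $\Xi'$ for fixed $y_n$. The slope $\omega_n=w_k\circ\Psi'$ is tame by construction.

It remains to treat $F\circ\Psi(y)=G_k(\Psi'(y'),\sigma)$. The bound for $i=n$ is~\eqref{eq:vertical}. Let $i<n$ and $D:=\delta(y_i)\partial_i$. Near almost every $y$, the point $(\Psi'(y'),\sigma)$ stays in one cell which is open in $\sigma$, and the functions $\alpha_l,\vartheta$ composed with $\Psi'$ are $C^1$. We differentiate~\eqref{eq:prep} there. The terms containing $D\alpha_l$ are $O(|G_k|)$, since the $\alpha_l$ are tame, and the argument of $U$ and $\nabla\log U$ are bounded. The only other term is $-D\vartheta\cdot\partial_\sigma G_k$. As $\vartheta$ and $1-\vartheta$ are both tame,
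\[
|D\vartheta|\le C\min(|\vartheta|,|1-\vartheta|)\le C\bigl(|\sigma-\vartheta|+\delta(\sigma)\bigr)\,.
\]
On the other hand, \eqref{eq:prep} and~\eqref{eq:vertical} together give $|\partial_\sigma G_k|\le C|G_k|/\max(|\sigma-\vartheta|,\delta(\sigma))$. Hence this term is also $O(|G_k|)$.
\end{proof}

\subsection{The bottleneck formula}

Apply Proposition~\ref{prop:chart} to the family $F_h:=\min(f,\bar h+3)-h$, where $0\le h\le\bar h+1$, with $R$ such that $\{f\le\bar h+3\}\subset B(0,R)$. The resulting chart $\Psi=\Psi_h$ does not depend on $t$. Put
\[
K:=100\kappa\,,\qquad\tau:=Kt\Lambda\,,
\]
and let $[v]$ denote the truncation of $v$ to $[-K\Lambda,K\Lambda]$. Define continuous functions on $Y$ by
\begin{equation}\label{eq:defs}
u:=\Bigl[\frac{F_h\circ\Psi}{t}\Bigr]\,,\qquad\ell_j:=t^2+\omega_j\,\delta(y_j)\,,\qquad\fm:=e^{-u}\prod_{j=1}^d\ell_j\,,\qquad\rho_j:=\frac{\ell_j^2}{\fm}\,.
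\end{equation}
One should picture a box with sides $\ell_j$ and mass $\fm$, whose resistance in direction $j$ is $\rho_j$. Since $t^2\le\ell_j\le C$,
\begin{equation}\label{eq:range}
t^{\kappa-1/2}\le e^u\,\fm,\ e^{-u}\rho_j\le t^{-\kappa+1/2}\,.
\end{equation}

An \emph{axis path} in $Y$ is a finite concatenation of segments parallel to the coordinate axes. The resistance of a segment parallel to $e_j$ is the maximum of $\rho_j$ on it, and the resistance of a path is the largest resistance of its segments. Let $\fr_h(y,y')$ be the infimum of the resistances of axis paths from $y$ to $y'$.

If $H=0$, we define
\begin{gather*}
\sM(h):=\sup\bigl\{\min(\fm(y),\fm(y'))\,\fr_h(y,y'):\ |u(y)|\le K\Lambda/2,\ u(y')\le K\Lambda/2\bigr\}\,,\\
\sM_\theta:=t^{2-\theta}+\sup_{0\le h\le\bar h+1}(1+h/t)^\theta\,\sM(h)\,.
\end{gather*}
If $H>0$, we choose preimages $y^i,y^j$ of $x_i,x_j$ under $\Psi_{h_{ij}}$ for each pair of wells, and define
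\[
\nu_i:=(1+f_i/t)^\theta\,t^{\lambda_i}e^{-f_i/t}\,,\qquad
\sM_\theta:=\max_{i\ne j}\ \min(\nu_i,\nu_j)\,e^{h_{ij}/t}\,\fr_{h_{ij}}(y^i,y^j)\,.
\]
Note that $\nu_i\approx\pi_\theta(U_i)$.

\begin{theorem}[Bottleneck formula]\label{thm:formula}
Under~\eqref{eq:A}, $\cp(\mu_t)\approx\sM_0$ and $\cls(\mu_t)\approx\sM_1$.
\end{theorem}

By Lemma~\ref{lem:weighted}(a), this amounts to $\sC_\theta\approx\sM_\theta$, which we prove in Sections~\ref{sec:lower} and~\ref{sec:upper}. The definition of $\fr_h$ involves paths with arbitrarily many segments, so its definability is not automatic. It comes from the fact that moves along different axes commute.

\begin{lemma}[Axis paths are definable]\label{lem:axis}
Let $O_1,\dots,O_d\subset\R^d$ be families of open sets, definable in an o-minimal structure. Write $y\sim z$ if $y$ and $z$ are joined by an axis path whose segments parallel to $e_j$ lie in $O_j$, for every $j$. Then $\sim$ is definable in that structure, uniformly in the parameter.
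\end{lemma}
\begin{proof}
For $J\subset\{1,\dots,d\}$, let $\sim_J$ be the relation obtained by allowing only directions in $J$. Let $V_J$ be the set of points whose $\sim_J$-class meets $O_j$ for every $j\in J$. We prove by induction on $|J|$ that $V_J$ and $\sim_J$ are definable. This is trivial for $J=\varnothing$.

First, $y\in V_J$ if and only if, for some $j\in J$, we have $y\in V_{J\setminus j}$ and $y\sim_{J\setminus j}z$ for some $z\in O_j$. Sufficiency is clear. For necessity, take an allowed path from $y$ with a vertex in each $O_i$, $i\in J$, and stop at the first vertex $z$ by which all these sets have been visited. Then $z$ is the first vertex in some $O_j$. No earlier segment is parallel to $e_j$, since such a segment starts in $O_j$. This proves the claim, so $V_J$ is definable.

Next, let $y\in V_J$. An allowed path remains allowed after a small translation. From any point near $y$ we can therefore travel to $O_j$, make a small move in direction $j$, and return along a translate of the outward path. Doing this for each $j\in J$ shows that the class of $y$ is open in the affine space $P_y:=y+\operatorname{span}\{e_j:j\in J\}$. The classes thus partition $V_J\cap P_y$ into connected open sets. They are its connected components, which are definable uniformly in $y$.

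Finally, if $y\notin V_J$, its class misses some $O_j$ and equals its $\sim_{J\setminus j}$-class. Hence $y\sim_Jz$ if and only if either $y\sim_{J\setminus j}z$ for some $j$, or $y$ and $z$ lie in one component of $V_J\cap P_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extend $\rho_j$ to $\R^d$ by composing with the nearest point projection onto $Y$. This projection maps axis paths to axis paths, so $\fr_h$ is unchanged. Lemma~\ref{lem:axis}, applied to the sets $\{\rho_j<R\}$ with parameters $(h,t,R)$, shows that $\fr_h(y,y')$ is definable in $\R_{\mathrm{an},\exp}$ as a function of $(h,t,y,y')$. Hence so is $t\mapsto\sM_\theta$. By~\eqref{eq:range}, $t^C\le\sM_\theta e^{-H/t}\le t^{-C}$. Therefore $\log(\sM_\theta e^{-H/t})/\log t$ is a bounded definable function, and it converges. Theorem~\ref{thm:formula} gives the two asymptotics. Lemma~\ref{lem:weighted}(b) and~(c) give $\sC_0\le\sC_1\le C\,\sC_0/t$, so $a-1\le b\le a$.
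\end{proof}

We end this section by passing from the chart to a network. Fix $h$, and put $w:=e^{-[(f-h)/t]}$, a function on $\R^d$. Introduce the coordinates
\[
s_j:=c_j\Lambda\int_0^{y_j}\frac{\ud z}{t^2+\delta(z)}\,,
\]
where $c_j\in[1,2]$ is chosen so that $s_j$ is an integer at $y_j=M_j$. In these coordinates $Y$ is a union of $O(\Lambda^{2d})$ unit cubes, which we call \emph{cells} from now on. The map $\Psi$ may collapse some directions, so we replace it by
\[
T(y):=\Theta\bigl(\Xi(y)+t^2s\bigr)\,.
\]
For a cell $Q$, let $g_Q$ be the restriction of $g\circ T$ to $Q$, viewed as a function of $s$ and translated to $[0,1]^d$. We write $\bar g_Q$ for its mean and $\|\cdot\|_2$ for the norm of $L^2([0,1]^d)$. The values of $\fm$ and $\rho_j$ at the centre of $Q$ are denoted $\fm(Q)$ and $\rho_j(Q)$.

\begin{lemma}[Cells]\label{lem:cells}
The map $T$ is a bi-Lipschitz homeomorphism from $Y$ onto a set containing $\{f\le\bar h+3\}$, and $\|T-\Psi\|\le t^{3/2}$. The functions $u$ and $\log\ell_j$ are $C$-Lipschitz in $s$. For every cell $Q$,
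\begin{equation}\label{eq:cells}
\int_{T(Q)}g^2\,w\approx\fm(Q)\,\|g_Q\|_2^2\,,\qquad\int_{T(Q)}\|\nabla g\|^2\,w\approx\sum_{j=1}^d\frac{\|\partial_jg_Q\|_2^2}{\rho_j(Q)}\,.
\end{equation}
\end{lemma}
\begin{proof}
The functions $\ell_j$ and $F_h\circ\Psi$ are $C$-Lipschitz on $Y$. Combining this with tameness,
\[
(t^2+\delta(y_i))\,|\partial_{y_i}\ell_j|\le C\ell_j\,,\qquad(t^2+\delta(y_i))\,|\partial_{y_i}(F_h\circ\Psi)|\le C\,(t^2+|F_h\circ\Psi|)\,.
\]
We have $\partial_{s_i}=(c_i\Lambda)^{-1}(t^2+\delta(y_i))\,\partial_{y_i}$, and $|F_h\circ\Psi|\le Kt\Lambda$ wherever the truncation is inactive. The Lipschitz bounds follow.

The map $s\mapsto\Xi(y)+t^2s$ is Lipschitz and triangular, and its $j$-th component increases in $s_j$ at rate at least $t^2$. It is therefore bi-Lipschitz onto a box containing $\prod_j[-R_j,R_j]$. By (ii) and (iii) of Proposition~\ref{prop:chart}, the $j$-th column of its derivative has norm at most $C\ell_j$, and the $j$-th diagonal entry is at least $c\ell_j/\Lambda$. So the derivative is $A\operatorname{diag}(\ell_1,\dots,\ell_d)$, with $A$ triangular and $\|A\|,\|A^{-1}\|\lesssim1$. Finally, $\|T-\Psi\|\le Ct^2\Lambda^2$, so $w\circ T$ is comparable to $e^{-u}$. A change of variables gives~\eqref{eq:cells}.
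\end{proof}

We record two consequences of~\eqref{eq:range}. First, connected open subsets of $Y$ are connected by axis paths. So if $T(y)$ and $T(y')$ are joined by a path in $\{f\le h+vt\}$, where $0\le v\le K\Lambda/2$, then
\begin{equation}\label{eq:path}
\fr_h(y,y')\le e^v\,t^{-\kappa}\,.
\end{equation}
Second, if $T(Q)\subset A$, with $A$, $x$ as in Lemma~\ref{lem:crude} at some level $h'$, then
\begin{equation}\label{eq:crudecell}
(\bar g_Q-\bar g(x))^2\le t^{-2\kappa}e^{h'/t}\,\E(g)\,.
\end{equation}

\section{Lower bound in the bottleneck formula}\label{sec:lower}

The lower bound comes from turning a cut in the network into a test function.

\begin{lemma}[Test functions]\label{lem:test}
Suppose that $u(y),u(y')\le K\Lambda/2$ and $R:=\fr_h(y,y')\ge t^{3K/4}$. Then there is a test function $g$, locally constant on $\{f<h-\frac45\tau\}$, such that $\E(g)\lesssim e^{-h/t}/R$. Moreover, $g\circ T\le\frac13$ on a fixed fraction of a cell $Q_0$ and $g\circ T\ge\frac23$ on a fixed fraction of a cell $Q_1$, where each of $Q_0,Q_1$ is equal or adjacent to a cell containing $y$ or $y'$.
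\end{lemma}
\begin{proof}
Join two cells which are adjacent in direction $j$ by a \emph{$j$-bond} if $\rho_j\le R/2$ on their union. Let $Q\ni y$ and $Q'\ni y'$. We claim that $Q$, $Q'$ and the neighbours of $Q'$ do not all belong to one cluster of bonds.

Suppose that they do. A point can be moved along the bonds of the cluster while keeping its relative position inside the cell. For each $j$ the cluster contains a $j$-bond, because it contains a neighbour of $Q'$ in direction $j$. At that bond, the $j$-th coordinate of the relative position can be changed freely. So $y$ and $y'$ are joined by an axis path of resistance at most $R/2$, a contradiction.

Let $Q_0$ and $Q_1$ be two of these cells which lie in different clusters. Define $g\circ T$ by multilinear interpolation in $s$, between the centres of the cells, of the indicator of the cluster of $Q_1$. Beyond the outermost centres in direction $j$, we keep it constant in $s_j$. Then $0\le g\le1$ and $|\partial_{s_j}(g\circ T)|\le1$, which gives the assertion on $Q_0$ and $Q_1$. The derivative $\partial_{s_j}(g\circ T)$ vanishes except within bounded distance of a missing $j$-bond, and there $\rho_j\ge cR$. By~\eqref{eq:cells} and the bound on the number of cells,
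\[
\int_{T(Y)}\|\nabla g\|^2\,w\lesssim1/R\,.
\]
On the support of $\nabla g$, \eqref{eq:range} gives $e^u\ge t^{\kappa+3K/4}$. Hence $f\ge h-\frac45\tau$ there, and so $e^{-f/t}\le e^{-h/t}w$.

Finally, multiply $g$ by a fixed cutoff which equals $1$ on $\{f\le\bar h+2\}$ and is supported in $\{f<\bar h+3\}$. This adds at most $Ce^{-(\bar h+2)/t}$ to the energy, which is negligible because $h\le\bar h+1$ and $R\le t^{-K-\kappa}$.
\end{proof}

\begin{prop}[Lower bound]\label{prop:lower}
Under~\eqref{eq:A}, $\sC_\theta\gtrsim\sM_\theta$.
\end{prop}
\begin{proof}
Suppose first that $H=0$. Let $y,y'$ be as in the definition of $\sM(h)$, and put $\mathfrak a:=\min(\fm(y),\fm(y'))$ and $R:=\fr_h(y,y')$. By Lemma~\ref{lem:weighted}(b), it suffices to show that
\[
(1+h/t)^\theta\,\mathfrak aR\lesssim\sC_\theta\,.
\]
We have $\mathfrak a\le t^{-K/2-\kappa}$. If $R<t^{3K/4}$, the left side is at most $t^2$ and we are done. Otherwise, take $g$ from Lemma~\ref{lem:test}. For any $m\in\R$, we have $|g\circ T-m|\ge\frac16$ on a fixed fraction of $Q_0$ or of $Q_1$. The function $v\mapsto(1+v)^\theta e^{-v}$ is non-increasing on $[0,\infty)$, and $f\le h+\tau$ on the images of these cells. So the density of $\pi_\theta$ there is at least
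\[
\bigl(1+\max(f,h-\tau)/t\bigr)^\theta\,e^{-h/t}\,w\gtrsim(1+h/t)^\theta\,e^{-h/t}\,w\,.
\]
By~\eqref{eq:cells}, $\int(g-m)^2\ud\pi_\theta\gtrsim(1+h/t)^\theta e^{-h/t}\,\mathfrak a$. We conclude by dividing by $\E(g)$.

Now suppose that $H>0$. Fix $i\ne j$, and put $h:=h_{ij}$ and $R:=\fr_h(y^i,y^j)$. The image under $\Psi$ of any path from $y^i$ to $y^j$ reaches the level $h$, so the path contains a point with $u\ge0$. By~\eqref{eq:range} and~\eqref{eq:path},
\begin{equation}\label{eq:Rrange}
t^\kappa\le R\le t^{-2\kappa}\,.
\end{equation}
Take $g$ from Lemma~\ref{lem:test}. It is constant on each of the two components of $\{f<h-\frac45\tau\}$ which contain $x_i$ and $x_j$. Since $u(y^i)=u(y^j)=-K\Lambda$, these components contain the images of all cells near $y^i$ and $y^j$. So the two constants differ by at least $\frac13$. The components also contain $U_i$ and $U_j$, whence $\inf_m\int(g-m)^2\ud\pi_\theta\gtrsim\min(\nu_i,\nu_j)$. Dividing by $\E(g)$ gives $\sC_\theta\gtrsim\min(\nu_i,\nu_j)\,e^{h/t}R$.
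\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:PL}]
If $\cpl(f)<\infty$, then $\cls(\mu_t)\sim\cpl(f)\,t$ by~\cite[Theorem~1]{CS24}, so $H=0$ and $b=1$. Suppose that $\cpl(f)=\infty$ and $H=0$. If $f$ has a critical point with $f>0$, then Lemma~\ref{lem:weighted}(b) with $r=\sqrt t$ gives $\sC_1\ge c$, so $b\le0$. Otherwise, the PL inequality fails along levels $h\to0$. A positive definable function of $h$ is asymptotic to a multiple of a power of $h$. Hence $\min_{\{f=h\}}\|\nabla f\|^2\le h^{1+q}$ for some $q>0$ and all small $h$. Taking $h=t^{1/(1+q)}$, we find a point at level $h$ with $\|\nabla f\|^2\le t$. Lemma~\ref{lem:weighted}(b) with $r=\sqrt t$ then gives $\sC_1\ge ch$, so $b\le1/(1+q)$.
\end{proof}

\section{Upper bound in the bottleneck formula}\label{sec:upper}

Together with Proposition~\ref{prop:lower}, the following result proves Theorem~\ref{thm:formula}.

\begin{prop}[Upper bound]\label{prop:upper}
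Under~\eqref{eq:A}, $\sC_\theta\lesssim\sM_\theta$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:weighted}(c), it is enough to find a constant $m$ such that the integral of $(g-m)^2\ud\pi_\theta$ over $\{f\le\bar h+1\}$ is $\lesssim\sM_\theta\,\E(g)$. We will use the localized energy
\[
\E_h(g):=\int_{\{f\le h+\tau\}}\|\nabla g\|^2\,w\le e^{h/t}\,\E(g)\,.
\]

\textbf{Step 1: Transporting a cell.}
Let $Q,Q'$ be cells, and suppose that $\fr_h(y,y')<R\le t^{-3K/4}$ for all $y\in Q$ and $y'\in Q'$. We claim that
\begin{equation}\label{eq:transport}
\|g_Q-\bar g_{Q'}\|_2^2\lesssim R\,\E_h(g)\,.
\end{equation}
We cannot simply use the Poincar\'e inequality on each cell, because a cell may be long in a direction along which the best path never moves. Instead we compare the functions $g_Q$ themselves.

Call a cell \emph{$j$-open} if $\rho_j<R$ at one of its points. By~\eqref{eq:range}, the image of such a cell lies in $\{f\le h+\tau\}$. So by~\eqref{eq:cells}, $\|\partial_jg_P\|_2^2\lesssim R\,\E_h(g)$ for every $j$-open cell $P$. If $P$ and $P'$ are adjacent in direction $j$, integrating along that direction gives
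\[
\|g_P-g_{P'}\|_2\le\|\partial_jg_P\|_2+\|\partial_jg_{P'}\|_2\,.
\]
An axis path of resistance less than $R$ traces out a chain of cells, in which each step in direction $j$ is between $j$-open cells. After erasing loops, the chain has $\lesssim1$ steps. Therefore $\|g_P-g_{P'}\|_2^2\lesssim R\,\E_h(g)$ for any two cells $P,P'$ of the chain, and in particular for $Q$ and $Q'$.

It remains to bound the variance of $g_{Q'}$. Fix $j$, and take two interior points of $Q'$ with different $j$-th coordinates. They are joined, through a point of $Q$, by an axis path of resistance less than $R$. This path must move in direction $j$, so its chain contains a $j$-open cell $P$. If $E_j$ denotes averaging over the $j$-th variable, then
\[
\|g_{Q'}-E_jg_{Q'}\|_2\le\|g_{Q'}-g_P\|_2+\|g_P-E_jg_P\|_2\le\|g_{Q'}-g_P\|_2+\|\partial_jg_P\|_2\,.
\]
By tensorization of the variance, $\|g_{Q'}-\bar g_{Q'}\|_2^2\le\sum_j\|g_{Q'}-E_jg_{Q'}\|_2^2$. This proves~\eqref{eq:transport}.

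\textbf{Step 2: Several wells.}
Suppose that $H>0$. Let $\mathcal A_i$ be the set of points $x\in\{f\le\bar h+1\}$ which lie in the same component of $\{f\le f(x)\}$ as $x_i$. These sets cover $\{f\le\bar h+1\}$. Cutting $\mathcal A_i$ into $O(1/t)$ slabs on which $f$ varies by $t$, and applying Lemma~\ref{lem:crude} to each, we get
\[
\int_{\mathcal A_i}(g-\bar g(x_i))^2\ud\pi_\theta\le t^{-C}\,\E(g)\,.
\]
On $\mathcal A_i\setminus U_i$ we have $f\ge\min_{\partial U_i}f>f_i$, so $\pi_\theta(\mathcal A_i)\approx\nu_i$. Let $\sR_{ij}$ be the least constant such that $(\bar g(x_i)-\bar g(x_j))^2\le\sR_{ij}\,\E(g)$ for all $g$. Choosing $j$ to maximize $\nu_j$, and $m:=\bar g(x_j)$, we obtain
\begin{equation}\label{eq:wells}
\sC_\theta\lesssim t^{-C}+\max_{i\ne j}\nu_i\,\sR_{ij}\,.
\end{equation}

To bound $\sR_{ij}$, put $h:=h_{ij}$ and $R:=2\,\fr_h(y^i,y^j)$, and let $Q\ni y^i$ and $Q'\ni y^j$. On these two cells $u\le-K\Lambda+C$, so all resistances there are at most $t^{K-\kappa}$. In view of~\eqref{eq:Rrange}, Step~1 applies and gives $(\bar g_Q-\bar g_{Q'})^2\lesssim Re^{h/t}\E(g)$. The image $T(Q)$ lies in the component of $\{f\le h-\frac45\tau\}$ containing $x_i$. So by~\eqref{eq:crudecell} and~\eqref{eq:Rrange},
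\[
(\bar g_Q-\bar g(x_i))^2\le t^{4K/5-2\kappa}e^{h/t}\,\E(g)\le Re^{h/t}\,\E(g)\,,
\]
and likewise for $Q'$. Thus $\sR_{ij}\lesssim Re^{h/t}$. Since $\nu_i=\min(\nu_i,\nu_j)$ and $\sM_\theta$ is exponentially large, \eqref{eq:wells} proves the proposition in this case.

\textbf{Step 3: One well, one slab.}
Suppose now that $H=0$, and let $x_\star$ be a minimizer of $f$. For $k\ge 0$ with $h_k:=k\tau/3\le\bar h+1$, let
\[
S_k:=\{h_k\le f\le h_{k+1}\}\,.
\]
Work in the chart at level $h=h_k$. Let $Q_\star$ be a cell which maximizes $\fm$, and put $m_k:=\bar g_{Q_\star}$. Comparing $Q_\star$ with the cell containing $T^{-1}(x_\star)$ and using~\eqref{eq:range}, we see that
\begin{equation}\label{eq:heavy}
T(Q_\star)\subset\{f\le(h_k-\tau)_++3\kappa t\Lambda\}\,.
\end{equation}
Let $Q$ be a cell whose image meets $S_k$. Then $|u|\le K\Lambda/2$ on $Q$ and $u\le K\Lambda/2$ on $Q_\star$. Since $\fm(Q)\le\fm(Q_\star)$, the definition of $\sM(h_k)$ gives
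\[
\fm(Q)\sup_{y\in Q,\,y'\in Q_\star}\fr_h(y,y')\le C\,\sM(h_k)\,.
\]
Sublevel sets are connected, so by~\eqref{eq:path} the supremum is at most $t^{-K/2-\kappa}$, and Step~1 applies. We multiply~\eqref{eq:transport} by $\fm(Q)$ and sum over the $\lesssim1$ cells. Using~\eqref{eq:cells}, and $1+f/t\lesssim1+h_k/t$ on $S_k$, we find
\begin{equation}\label{eq:slab}
\int_{S_k}(g-m_k)^2\ud\pi_\theta\lesssim\sM_\theta\,e^{-h_k/t}\,\E_{h_k}(g)\,.
\end{equation}

\textbf{Step 4: Summing over the slabs.}
There are $O(1/t)$ slabs, but their energies are almost disjoint. Indeed, for each $x$,
\[
\sum_{k\,:\,f(x)\le h_k+\tau}e^{-\max(f(x),\,h_k-\tau)/t}\le Ce^{-f(x)/t}\,,
\]
and hence $\sum_ke^{-h_k/t}\E_{h_k}(g)\le C\,\E(g)$.

It remains to replace each $m_k$ by $m_0$. By~\eqref{eq:heavy} and~\eqref{eq:crudecell},
\[
(m_k-\bar g(x_\star))^2\le t^{-5\kappa}e^{(h_k-\tau)_+/t}\,\E(g)\,.
\]
For $k\ge1$ we have $(h_k-\tau)_+\le h_k-\tau/3$ and $\pi_\theta(S_k)\le Ct^{-1}e^{-h_k/t}$. Therefore
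\[
\sum_{k\ge1}\pi_\theta(S_k)\,(m_k-m_0)^2\le Ct^{K/3-5\kappa-2}\,\E(g)\le t^2\,\E(g)\,.
\]
Adding this to the sum of~\eqref{eq:slab} over $k$ completes the proof, with $m:=m_0$.
\end{proof}

\section{A family with continuously varying exponents}\label{sec:example}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We drop the constant $\frac14$, which multiplies $\E$ and $\pi_\theta$ by the same factor. The weight in $\pi_\theta$ is then $(1+(f+\frac14)/t)^\theta$.

\textbf{Step 1: The landscape.}
Put $\xi:=x/y^2$, $r:=(x^6+y^{12})^{1/2}$, and $P(\xi):=\xi^3-3\xi+\gamma$. Then
\[
f=y^6P(\xi)+r^2=r\psi(\xi)+r^2\,,\qquad\psi(\xi):=P(\xi)/\sqrt{1+\xi^6}\,,
\]
with $\psi=\pm1$ on the $x$-axis. For large $r$, we have $2x\partial_xf+y\partial_yf=6r\psi+12r^2\ge r^2$ and $|x|+|y|\le Cr^{1/3}$. So $\|\nabla f\|\ge cr^{5/3}$, while $f$ and $\Delta f$ are $O(r^2)$. This gives~\eqref{eq:A}.

The derivative $\psi'$ is a positive multiple of $\xi^5(q(\xi)-\gamma)$, where $q(\xi):=2\xi+\xi^{-3}-\xi^{-5}$. On each open half-line, $q$ has positive derivative and goes from $-\infty$ to $+\infty$. Also $P(-1)=2+\gamma>0$ and $P(1)=\gamma-2\in(-1,0)$. Hence $\psi$ rises from $-1$ to a positive maximum, falls to a non-degenerate minimum $-\beta\in(-1,0)$ at some $\xi>0$, and rises to $1$.

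It follows that $\{f<0\}$ has three components, each containing one well and having the origin in its closure. The left component contains the global minimizer $x_\star=(-2^{-1/3},0)$, at height $-\frac14$. The other two are narrow valleys along the parabola $\xi=1$, exchanged by $y\mapsto-y$. They contain non-degenerate minima $x_\pm$ at height $-\beta^2/4$. So $H=\beta^2/4$ and $\nu_\pm\approx t^{1-\theta}e^{H/t}$, while $\nu_\star$ is exponentially larger. We must show that $\sC_\theta\approx\nu_+t^{-\gamma/12}$.

Going from $x_\star$ to $x_+$ at height $y$ means crossing the ridge $\xi=-1$, with resistance about $y\,e^{(2+\gamma)y^6/t}$, and then descending the valley, with resistance about $y^{-1}e^{-(2-\gamma)y^6/t}$. These balance at
\[
y_0:=(t\Lambda/12)^{1/6}\,,\qquad\text{for which}\quad e^{y_0^6/t}=t^{-1/12}\,.
\]
Put $y_1:=(1+1/\Lambda)\,y_0$, so that $y_1^6=y_0^6+O(t)$.

\textbf{Step 2: Lower bound.}
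Let $g:=g_1(y)\,g_2(\xi)$. Here $g_1$ rises linearly from $0$ to $1$ on $[y_0,y_1]$, $g_2$ rises linearly from $0$ to $1$ on $[-1,-1+1/\Lambda]$, and both are constant on either side. Then $g=1$ near $x_+$ and $g=0$ near $x_\star$. For $\xi\ge-1$ we have $P(\xi)\ge\gamma-2+(\xi-1)^2$, and on the support of $g_2'$ we have $P\ge2+\gamma-3/\Lambda^2$. Using $\ud x=y^2\ud\xi$ and $\|\nabla\xi\|^2\le C(y^{-4}+y^{-2})$ for bounded $\xi$, we get
\[
\E(g)\lesssim y_0\,e^{(2-\gamma)y_0^6/t}+\int_{y_0}^\infty(1+y^{-2})\,e^{-(2+\gamma-3/\Lambda^2)y^6/t}\ud y\lesssim t^{\gamma/12}\,.
\]
Hence $\sC_\theta\gtrsim\nu_+t^{-\gamma/12}$.

\textbf{Step 3: Upper bound.}
Use the coordinates $(\xi,v)$ with $v:=y/y_0$, on $[-A,2]\times[1,A+1]$, where $A$ is a large constant. There, $r^2=o(t)$, the area element is comparable to $y_0^3\ud\xi\ud v$, and
\[
|\partial_\xi g|\le Cy_0^2\,\|\nabla g\|\,,\qquad|\partial_vg|\le Cy_0\,\|\nabla g\|\,.
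\]
Start from the square $[1,1+1/\Lambda]^2$, and first translate it to the left until it reaches $\xi=-A$. On the strip that it sweeps out, $f\le(2+\gamma)y_0^6+Ct$. So the square of the change in the average of $g$ is
\[
\lesssim y_0\,e^{(2+\gamma)y_0^6/t}\,\E(g)\approx t^{-\gamma/12}\,\E(g)\,.
\]
Next, translate the original square upward until it reaches $v=A$. On this strip $f\le-(2-\gamma)y_0^6+Ct$, and the corresponding bound is
\[
y_0^{-1}e^{-(2-\gamma)y_0^6/t}\,\E(g)\approx t^{-\gamma/12}\,\E(g)\,.
\]
If $A$ is large, the two final squares lie in $\{f\le-\tau\}$. They belong to the components of this set which contain $x_\star$ and $x_+$ respectively, since each component contains a well. By Lemma~\ref{lem:crude}, the squared differences between their averages and $\bar g(x_\star)$, $\bar g(x_+)$ are at most $t^{K-2\kappa}\E(g)$. Thus $\sR_{+\star}\lesssim t^{-\gamma/12}$, and the same holds for $x_-$ by symmetry. Now~\eqref{eq:wells} gives $\sC_\theta\lesssim\nu_+t^{-\gamma/12}$.
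\end{proof}

\appendix

\section{Estimates for the weighted Poincar\'e inequality}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:weighted}]
The PL inequality near infinity implies quadratic growth of $f$, by the gradient flow argument of~\cite{OV00}. Hence $ct^d\le Z_t\le C$. By~\eqref{eq:A}, $\Delta f\le L_0+L\|\nabla f\|^2$ everywhere, for some $L_0$. As in~\cite[Section~4]{CS24}, we integrate by parts:
\[
\int\|\nabla f\|^2g^2e^{-f/t}=t\int\bigl(g^2\Delta f+2g\,\langle\nabla g,\nabla f\rangle\bigr)\,e^{-f/t}\,.
\]
For $t\le1/(4L)$, Young's inequality yields
\begin{equation}\label{eq:hardy}
\int\|\nabla f\|^2g^2e^{-f/t}\le4L_0t\int g^2e^{-f/t}+8t^2\,\E(g)\,,
\end{equation}
first for compactly supported $g$ and then in general by approximation. The term with $L_0$ is absent if $g$ is supported in $\{f\ge\bar h\}$.

For (c), apply this last case to $\zeta(f)\,g$, where $\zeta$ rises linearly from $0$ to $1$ on $[\bar h,\bar h+1]$. Then use that $(1+f/t)^\theta\le2t^{-\theta}L\|\nabla f\|^2$ on $\{f\ge\bar h\}$.

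For (b), test with a bump function of height one supported in $B(x,r)$. For every $m$, it differs from $m$ by at least $\frac14$ on a fixed fraction of $B(x,2r)$. The second assertion follows by taking $f(x)=1$ and $r=t$.

For (a), put $\phi:=ge^{-f/(2t)}$. The Euclidean log-Sobolev inequality~\cite[Theorem~8.14]{LL01} gives
\[
\int\phi^2\log\frac{\phi^2}{\int\phi^2}\le t^2\int\|\nabla\phi\|^2+C\Lambda\int\phi^2\,.
\]
Bounding $\int\|\nabla\phi\|^2$ by means of~\eqref{eq:hardy}, we obtain
\[
Z_t\Ent_{\mu_t}(g^2)\le Ct^2\,\E(g)+C\Lambda\int g^2\ud\pi_1\,.
\]
We apply this to $g-m$ and use the Rothaus lemma~\cite[Lemma~5.1.4]{BGL14}, which states that $\Ent_{\mu_t}(g^2)\le\Ent_{\mu_t}((g-m)^2)+2\int(g-m)^2\ud\mu_t$. Together with (b), this gives $\cls(\mu_t)\lesssim\sC_1$. Conversely, if $\int g\ud\mu_t=0$, the variational formula for the entropy gives
\[
\int\frac f{2t}\,g^2\ud\mu_t\le\Ent_{\mu_t}(g^2)+\log\frac{Z_{2t}}{Z_t}\int g^2\ud\mu_t\le C\Lambda\,\cls(\mu_t)\int\|\nabla g\|^2\ud\mu_t\,,
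\]
where we used $\cp(\mu_t)\le\cls(\mu_t)$. Hence $\sC_1\lesssim\cls(\mu_t)$.
\end{proof}

\end{document}
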